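\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\dist}{dist}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
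\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\set}[2]{\left\{#1 \,\middle|\, #2\right\}}

\begin{document}
\title{Spectral truncations do not determine the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spectral truncation, in the sense of Connes and van Suijlekom, compresses a spectral triple to finitely many eigenspaces of its Dirac operator.
We answer in the negative the question of whether the truncations of a closed spin manifold always converge to it as compact quantum metric spaces.
We compute all truncations of every closed hyperbolic spin surface, and find that they depend only on the Dirac spectrum.
Hence in every dimension $d\geq 2$ there are non-isometric manifolds with the same truncations.
For a generic metric in any conformal class of dimension $d\geq 2$, we show that all sufficiently large truncations have infinite diameter.

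We then prove that convergence is restored on every closed spin manifold by limiting the frequencies of the symbols to $\theta$ times the cutoff, for any $\theta<2$.
On round spheres no such limit is needed.

As an application, we use the same adjustment to give finite dimensional approximations of the quantum metric spaces associated to free graph algebras.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A spectral triple $(A,\cH,D)$ carries a metric.
Connes' formula turns the seminorm $L(a)=\|[D,a]\|$ into a distance between states, and for the Dirac operator of a closed spin manifold this distance extends the geodesic one \cite{Con89,Con94}.
Rieffel's quantum Gromov-Hausdorff distance \cite{Rie04} makes it possible to ask whether such a space is a limit of finite dimensional ones.

Finite dimensional approximations are the main tool for proving convergence in this distance, and they can be hard to find.
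In their study of free graph algebras, Aguilar, Hartglass, and Penneys \cite{AHP22} met two obstacles.
Discarding the high degree terms of an element may increase its norm, and a non-nuclear algebra has no completely positive approximations by matrices.

Connes and van Suijlekom \cite{CvS21} proposed an approximation scheme which is available for every spectral triple (see also \cite{DLM14}).
Let $P_\Lambda$ be the spectral projection of $D$ for $[-\Lambda,\Lambda]$.
The \emph{spectral truncation} at $\Lambda$ is the finite dimensional operator system $P_\Lambda AP_\Lambda$, acting on $P_\Lambda\cH$ together with $P_\Lambda D$.
Its states are metrized by the seminorm $T\mapsto\|[D,T]\|$.
The basic question about this scheme is the following \cite{CvS21,vS21,LvS24}.

\begin{quest*}
Let $M$ be a closed Riemannian spin manifold.
Do the state spaces of $P_\Lambda C(M)P_\Lambda$ converge to the state space of $C(M)$ in (quantum) Gromov-Hausdorff distance as $\Lambda\to\infty$?
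\end{quest*}

The answer is yes for the circle \cite{vS21} and for the standard flat tori \cite{LvS24}.
Versions have been proved for compact groups and quantum groups \cite{GEvS,Rie23,PW26} and for noncommutative tori \cite{BGS26}.
All of these spaces are homogeneous, and we know of no earlier answer for a manifold which is not.

In this article, we show that the answer is no in general.
For hyperbolic surfaces, we can compute the truncations exactly.

\begin{thmalpha}
\label{thm:Hyperbolic}
Let $M$ be a closed hyperbolic surface with any spin structure, grading $\gamma$, and charge conjugation $J$.
For every $\Lambda\geq 0$,
$$
P_\Lambda C(M)P_\Lambda=\set{T\in B(P_\Lambda \cH)}{\gamma T=T\gamma \text{ and } JT^*J^{-1}=T}.
$$
In particular, the state space of this truncation has infinite diameter as soon as $|D|$ has two distinct eigenvalues in $[0,\Lambda]$.
\end{thmalpha}

One might hope to repair this by bounding the metric, discarding some states, or choosing another seminorm.
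However, the right hand side above makes no reference to the functions on $M$.
Together with Sunada's isospectral surfaces \cite{Sun85}, this gives the following corollary.

\begin{coralpha}
\label{cor:Inaudible}
For every $d\geq 2$, there are non-isometric closed spin manifolds $M_1,M_2$ of dimension $d$ and a unitary $U$ between their spaces of $L^2$-spinors such that $UD_1=D_2U$ and
$$
U\big(P_\Lambda C(M_1)P_\Lambda\big)U^*=P_\Lambda C(M_2)P_\Lambda
\qquad\text{for all }\Lambda\geq 0.
$$
Hence there is no rule assigning compact quantum metric spaces to unitary equivalence classes of truncations under which the truncations of every $M$ converge to $C(M)$.
\end{coralpha}

Divergence is not special to negative curvature or to dimension two.
It is the typical behavior on every manifold, and it occurs for arbitrarily small perturbations of a flat torus.

\begin{thmalpha}
\label{thm:Generic}
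Let $(M,g)$ be a closed spin manifold of dimension $d\geq 2$.
There is a dense $G_\delta$ set of $\omega\in C^\infty(M,\bbR)$ such that, for the metric $e^{2\omega}g$ and every $\Lambda$, the operator system $P_\Lambda C(M)P_\Lambda$ contains $P_\Lambda D^{2k}$ for all $k\geq 0$.
In particular, its state space has infinite diameter for all large $\Lambda$.
\end{thmalpha}

By Corollary \ref{cor:Inaudible}, a scheme which works for all manifolds has to retain some further information.
For instance, the reconstruction of Glaser and Stern \cite{GS21} uses the compressed coordinates of an embedding.
We show that it is enough to limit the frequencies of the symbols.
Let $C(M)_{\leq K}$ be the span of the eigenfunctions of the Laplacian with eigenvalue at most $K^2$.

\begin{thmalpha}
\label{thm:Convergence}
Let $M$ be a closed spin manifold, and let $\Lambda_n\nearrow\infty$.
\begin{enumerate}[(1)]
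\item
If $K_n\to\infty$ and $\limsup K_n/\Lambda_n<2$, then $P_{\Lambda_n}C(M)_{\leq K_n}P_{\Lambda_n}$ converges to $C(M)$ in quantum Gromov-Hausdorff distance.
\item
If $M$ is a round sphere of dimension $d\geq 2$, then $P_{\Lambda_n}C(M)P_{\Lambda_n}$ converges to $C(M)$ in quantum Gromov-Hausdorff distance.
\end{enumerate}
\end{thmalpha}

Theorem \ref{thm:Hyperbolic} says that certain products of eigenspinors are linearly independent.
To prove this, we treat $z$ and $\bar z$ as independent points of the hyperbolic plane and move them far apart.
Each factor of a product then depends on only one end of the geodesic joining the two points, and mixing of the geodesic flow makes the two ends independent.
The continuation to independent variables goes back to Vekua \cite{Vek67}, and analytic continuation was used to estimate products of eigenfunctions by Sarnak \cite{Sar94} and Bernstein-Reznikov \cite{BR99}.

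For Theorem \ref{thm:Generic}, we differentiate a linear relation among products with respect to the conformal factor, and read off a second relation from a principal symbol.
The closest earlier result we know is that of Privat and Sigalotti \cite{PS10}, who showed that the squares of the Dirichlet eigenfunctions of a generic domain are linearly independent.

\subsection*{Application to free graph algebras}

To a vertex-weighted pointed graph whose base point has minimal weight, \cite{AHP22} associates a compact quantum metric space $(\cS_0,A,L)$.
Here $A=\bigcup A_K$ is the algebra of loops filtered by length, $\cS_0$ is its $\rm C^*$-completion, which is typically non-nuclear, and $L$ comes from the number operator $N$.
Let $P_n$ be the spectral projection of $N$ for $[0,n]$.
The same failure and the same remedy occur here, for more elementary reasons.

\begin{thmalpha}
\label{thm:FreeGraph}
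If the graph has a based loop of length $n\geq 1$, then the state space of $P_n\cS_0P_n$ has infinite diameter.
If $K_n\to\infty$ and $K_n/n\to 0$, then $P_nA_{K_n}P_n$ converges to $(\cS_0,A,L)$ in quantum Gromov-Hausdorff distance.
\end{thmalpha}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{Compact quantum metric spaces}

We follow \cite{Rie04}.
Our order unit spaces are unital real spaces of self-adjoint operators.
When we treat an operator system as an order unit space, we mean its self-adjoint part.

\begin{defn}
A seminorm $L$ on an order unit space $V$ gives a $[0,\infty]$-valued metric
$$
\rho_L(\varphi,\varphi')=\sup\set{|\varphi(a)-\varphi'(a)|}{L(a)\leq 1}
$$
on the state space $S(V)$.
We call $L$ a \emph{Lip-norm}, and $(V,L)$ a \emph{compact quantum metric space}, if $\ker L=\bbR 1$ and $\rho_L$ induces the weak-$*$ topology.
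In this case the unit ball of $L$ is totally bounded modulo $\bbR 1$.
\end{defn}

If $L$ vanishes on a non-scalar element, then two states which differ on that element are at infinite distance.
The Gromov-Hausdorff distance from $S(V)$ to any compact metric space is then infinite.

\begin{defn}
The \emph{quantum Gromov-Hausdorff distance} $\dist_q(V,W)$ is the infimum of the Hausdorff distances between $S(V)$ and $S(W)$ in $S(V\oplus W)$, taken over all Lip-norms on $V\oplus W$ whose quotient seminorms are the given Lip-norms of $V$ and $W$.
\end{defn}

\subsection{A criterion for convergence}

\begin{assumptions}
In this subsection, $\cA\subset B(\cH)$ is a unital $\rm C^*$-algebra, and $D$ is a self-adjoint operator with compact resolvent.
We further assume:
\begin{itemize}
\item
$L(a)=\|[D,a]\|$ is a Lip-norm on a dense unital subspace $V\subset \cA_{\rm s.a.}$, with unit ball $\cB$.
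\item
$P_n\nearrow 1$ are finite rank spectral projections of $D$, and $V_n\subset V$ are unital subspaces.
\end{itemize}
We equip $E_n=P_nV_nP_n$ with the seminorm $L_n(T)=\|[D,T]\|$, whose unit ball we denote by $\cB_n$.
\end{assumptions}

The following lemma is an instance of Rieffel's method of bridges.

\begin{lem}
\label{lem:Criterion}
Suppose that
\begin{enumerate}[(1)]
\item every $a\in\cB$ is the norm limit of a sequence $a_n\in V_n\cap\cB$, and
\item for every sequence $T_n\in\cB_n$, the norm distance from $T_n$ to $P_n\cB P_n$ tends to $0$.
\end{enumerate}
Then $L_n$ is a Lip-norm for large $n$, and $\dist_q(E_n,V)\to 0$.
\end{lem}
\begin{proof}
Let $\varepsilon>0$.
We have $L_n(P_naP_n)\leq L(a)$ for $a\in V_n$, and $\cB$ is totally bounded modulo scalars.
So by (1) and (2), for large $n$ the Hausdorff distance between $P_n\cB P_n$ and $\cB_n$ is less than $\varepsilon$.
Then $\cB_n$ is bounded modulo scalars, so $L_n$ is a Lip-norm on the finite dimensional space $E_n$.
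Moreover, $\varepsilon^{-1}\|P_naP_n-T\|$ is a bridge, so by \cite[Theorem 5.2]{Rie04},
$$
\widetilde{L}(a,T)=\max\left\{L(a),\,L_n(T),\,\varepsilon^{-1}\|P_naP_n-T\|\right\}
$$
is a Lip-norm on $V\oplus E_n$ inducing $L$ and $L_n$.

A state $\varphi$ of $B(P_n\cH)$ gives the state $a\mapsto\varphi(P_naP_n)$ of $V$ and the state $\varphi|_{E_n}$ of $E_n$.
These are within $\varepsilon$ of each other for $\rho_{\widetilde L}$.
Every state of $E_n$ arises in this way.
The states of $V$ which arise in this way form an increasing sequence of convex sets with weak-$*$ dense union.
By compactness, they are $\varepsilon$-dense in $S(V)$ for large $n$.
Thus $\dist_q(E_n,V)\leq 2\varepsilon$ for large $n$.
\end{proof}

\subsection{Dirac operators}

All manifolds are connected.
We refer to \cite{Gin09} for spin geometry.
We write $\cH$ for the $L^2$-spinors on $M$, $\langle\cdot,\cdot\rangle$ for its inner product, and $(\cdot,\cdot)$ for the pointwise inner product.
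Both are conjugate linear on the left.
Clifford multiplication satisfies $X\cdot X\cdot\psi=-|X|^2\psi$, the Dirac operator is $D=\sum_k e_k\cdot\nabla_{e_k}$, and the Laplacian $\Delta$ is non-negative.
For a smooth function $\phi$ with gradient $X$, we have $[D,\phi]\psi=X\cdot\psi$ and
\begin{equation}
\label{eq:Leibniz}
D(X\cdot\psi)=(\Delta\phi)\psi-2\nabla_X\psi-X\cdot D\psi.
\end{equation}

A real $f\in C(M)$ has bounded commutator with $D$ exactly when it is Lipschitz, and $\|[D,f]\|$ is then its Lipschitz constant \cite[\S VI.1]{Con94}.
We regard $C(M)$ as a compact quantum metric space by taking $V$ to be the real Lipschitz functions.
Since finite sums of eigenspinors form a core for $D$, we have the following.

\begin{fact}
\label{fact:LSC}
Let $f\in C(M)$ be real, and suppose $\|[D,T_n]\|\leq 1$ and $\langle\psi,T_n\psi'\rangle\to\langle\psi,f\psi'\rangle$ for all eigenspinors $\psi,\psi'$.
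Then $f$ is $1$-Lipschitz.
\end{fact}

\begin{defn}
Fix an orthonormal basis $(\psi_i)$ of $P_\Lambda\cH$ with $D\psi_i=\lambda_i\psi_i$.
A \emph{relation} is a complex matrix $(c_{ij})$ such that the function $\sum_{i,j}c_{ij}(\psi_i,\psi_j)$ vanishes identically on $M$.
\end{defn}

Since $\langle\psi_i,f\psi_j\rangle=\int_M f\,(\psi_i,\psi_j)$, the relations form the annihilator of the truncation.
We record this as follows.

\begin{fact}
\label{fact:Duality}
An operator $T\in B(P_\Lambda\cH)$ lies in $P_\Lambda C(M)P_\Lambda$ if and only if $\sum c_{ij}\langle\psi_i,T\psi_j\rangle=0$ for every relation $(c_{ij})$.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truncations which do not converge}

\subsection{Eigenspinors on hyperbolic surfaces}

Let $\bbD$ be the unit disk with the metric $4(1-|z|^2)^{-2}|dz|^2$, and let $G=SU(1,1)$.
For $g=\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)\in G$, put $j(g,z)=\bar bz+\bar a$ and $gz=(az+b)/j(g,z)$.
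If $\bar g$ denotes the entrywise conjugate of $g$, then
\begin{equation}
\label{eq:Mobius}
1-(gz)(\bar gw)=\frac{1-zw}{j(g,z)\,j(\bar g,w)}.
\end{equation}

A spin structure on a closed oriented hyperbolic surface $M$ is a lift of its Fuchsian group to a cocompact lattice $\Gamma_M\subset G$.
A spinor is a pair $(u,v)$ of functions on $\bbD$ with
$$
u(gz)=j(g,z)u(z)\qquad\text{and}\qquad v(gz)=\overline{j(g,z)}v(z)\qquad\text{for } g\in\Gamma_M.
$$
Its squared pointwise norm is $\frac12(1-|z|^2)(|u|^2+|v|^2)$, and
$$
D(u,v)=(1-|z|^2)(-\partial_zv,\,\partial_{\bar z}u),
\qquad
\gamma(u,v)=(u,-v),
\qquad
J(u,v)=(-\bar v,\bar u).
$$
Thus $D\gamma=-\gamma D$, $JD=DJ$, $J\gamma=-\gamma J$, and $J^2=-1$.

Writing $w$ for $\bar z$, the equation $D(u,v)=\lambda(u,v)$ becomes
\begin{equation}
\label{eq:System}
\partial_wu=\frac{\lambda v}{1-zw},
\qquad\qquad
\partial_zv=-\frac{\lambda u}{1-zw}.
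\end{equation}
We now let $z$ and $w$ vary independently, and we identify $\bbD$ with the \emph{diagonal} $\{w=\bar z\}$ of $\bbD\times\bbD$.
A holomorphic function on a connected open set which meets the diagonal is determined by its values on the diagonal.
By \eqref{eq:Mobius}, the formulas
$$
(u|g)(z,w)=j(g,z)^{-1}u(gz,\bar gw),
\qquad
(v|g)(z,w)=j(\bar g,w)^{-1}v(gz,\bar gw)
$$
define a right action of $G$ on the solutions of \eqref{eq:System}.

The next lemma is a case of Vekua's extension theorem \cite{Vek67}.
We include a proof for completeness.

\begin{lem}
\label{lem:Extension}
Every eigenspinor on $M$ extends to a $\Gamma_M$-invariant holomorphic solution of \eqref{eq:System} on $\bbD\times\bbD$.
\end{lem}
\begin{proof}
For a hyperbolic disk $B\subset\bbD$, let $B^*$ be its complex conjugate.
Call $B$ \emph{good} if $(u,v)|_B$ extends holomorphically to $B\times B^*$.
Hyperbolic disks are Euclidean disks.
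So if $B_1$ and $B_2$ are good and intersect, then $(B_1\cap B_2)\times(B_1\cap B_2)^*$ is convex and meets the diagonal, and the two extensions agree on it.
Hence if all disks of radius $t$ are good, then $(u,v)$ extends to
$$
X_{2t}=\set{(z,w)}{\dist(z,\bar w)<2t}.
$$
Eigenspinors are real analytic by ellipticity, and $\Gamma_M$ is cocompact, so this happens for some $t>0$.

Now let $B$ have center $p$ and radius $2t$.
The functions $u(\cdot,\bar p)$ and $v(p,\cdot)$ are already defined and holomorphic on $B$ and $B^*$.
On $B\times B^*$, consider the Volterra system
$$
\tilde u(z,w)=u(z,\bar p)+\int_{\bar p}^w\frac{\lambda\tilde v(z,w')}{1-zw'}\,dw',
\qquad
\tilde v(z,w)=v(p,w)-\int_p^z\frac{\lambda\tilde u(z',w)}{1-z'w}\,dz'.
$$
On a relatively compact product of disks containing $(p,\bar p)$, the $2k$-th power of the integral operator has norm at most $C^k/(k!)^2$.
So the system has a unique holomorphic solution on each such product, and therefore on $B\times B^*$.
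By \eqref{eq:System}, this solution agrees with $(u,v)$ near $(p,\bar p)$.
By real analyticity, it agrees with $(u,v)$ on the diagonal of $B\times B^*$.

Thus all disks of radius $2t$ are good, and by induction all disks are good.
The equations and the invariance persist because they hold on the diagonal.
\end{proof}

\begin{nota}
For $0\leq r<1$, let $a_r=(1-r^2)^{-1/2}\left(\begin{smallmatrix}1&r\\ r&1\end{smallmatrix}\right)\in G$.
It maps $-r$ to $0$ and $0$ to $r$, and it leaves every compact subset of $G$ as $r\to1$.
For an eigenspinor $(u,v)$, extended as in Lemma \ref{lem:Extension}, we define continuous functions on the compact space $\Gamma_M\backslash G$ by
$$
\alpha_r(g)=(u|g)(0,r)
\qquad\text{and}\qquad
\beta_r(g)=(v|g)(-r,0).
$$
\end{nota}

From the definition of the action,
\begin{equation}
\label{eq:Shift}
(v|g)(0,r)=\frac{\beta_r(ga_r)}{\sqrt{1-r^2}}
\qquad\text{and}\qquad
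(u|g)(-r,0)=\frac{\alpha_r(ga_r^{-1})}{\sqrt{1-r^2}}.
\end{equation}

\begin{lem}
\label{lem:Boundary}
As $r\to 1$, the functions $\alpha_r$ and $\beta_r$ converge uniformly to continuous functions $\alpha_1$ and $\beta_1$.
Setting $k_t=\operatorname{diag}(e^{it},e^{-it})$, we have
\begin{equation}
\label{eq:Recover}
(u|g)(0,0)=\frac1{2\pi}\int_0^{2\pi}e^{-it}\alpha_1(gk_t)\,dt,
\qquad
(v|g)(0,0)=\frac1{2\pi}\int_0^{2\pi}e^{it}\beta_1(gk_t)\,dt.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:System} and \eqref{eq:Shift},
$$
\partial_r\alpha_r(g)=\frac{\lambda\,\beta_r(ga_r)}{\sqrt{1-r^2}}
\qquad\text{and}\qquad
\partial_r\beta_r(g)=\frac{\lambda\,\alpha_r(ga_r^{-1})}{\sqrt{1-r^2}}.
$$
So the continuous function $m(r)=\max\{\|\alpha_r\|_\infty,\|\beta_r\|_\infty\}$ satisfies
$$
m(r)\leq m(0)+|\lambda|\int_0^r\frac{m(s)}{\sqrt{1-s^2}}\,ds.
$$
Gronwall's inequality gives $m(r)\leq e^{\pi|\lambda|/2}m(0)$.
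Hence both derivatives are bounded by a constant multiple of $(1-r^2)^{-1/2}$.
This is integrable on $[0,1)$, and uniform convergence follows.

Next, we have
$$
\alpha_r(gk_t)=e^{it}(u|g)(0,e^{-2it}r)
\qquad\text{and}\qquad
\beta_r(gk_t)=e^{-it}(v|g)(-e^{2it}r,0).
$$
The mean value property gives \eqref{eq:Recover} with $\alpha_r,\beta_r$ in place of $\alpha_1,\beta_1$, and we let $r\to 1$.
\end{proof}

\subsection{Truncations of hyperbolic surfaces depend only on the spectrum}

Let $\cH^\pm$ be the $\pm1$-eigenspaces of $\gamma$.

\begin{prop}
\label{prop:Independent}
Let $(u_1,0),\dots,(u_n,0)\in\cH^+$ be linearly independent eigenvectors of $D^2$.
Then the $n^2$ functions $u_i\overline{u_j}$ are linearly independent.
\end{prop}
\begin{proof}
Each $u_i$ is the first component of an eigenspinor of $D$.
Indeed, if the eigenvalue of $D^2$ is $\lambda^2\neq 0$, we take $(1+\lambda^{-1}D)(u_i,0)$, and otherwise we take $(u_i,0)$.
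Applying $J$, we see that $v_j=\overline{u_j}$ is the second component of an eigenspinor.

Let $\alpha^i_r$ and $\beta^j_r$ be the functions attached to $u_i$ and $v_j$.
The formulas \eqref{eq:Recover} recover $u_i$ from $\alpha_1^i$ and $v_j$ from $\beta_1^j$ by linear maps which do not depend on the eigenvalue.
Hence the $\alpha_1^i$ are linearly independent, and so are the $\beta^j_1$.

Suppose $\sum c_{ij}u_iv_j=0$ on the diagonal.
Then this holds on $\bbD\times\bbD$, and so $\sum c_{ij}(u_i|g)(v_j|g)=0$ for all $g\in G$.
Evaluating at $(0,r)$ and using \eqref{eq:Shift},
$$
\sum_{i,j}c_{ij}\,\alpha^i_r(g)\,\beta^j_r(ga_r)=0
\qquad\text{for all } g\in G \text{ and } 0\leq r<1.
$$
Let $dg$ be the invariant probability measure on $\Gamma_M\backslash G$.
By the uniform convergence in Lemma \ref{lem:Boundary},
\begin{equation}
\label{eq:Limit}
\lim_{r\to1}\int\Big|\sum_{i,j}c_{ij}\,\alpha^i_1(g)\,\beta^j_1(ga_r)\Big|^2dg=0.
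\end{equation}

By the Howe-Moore theorem \cite{HM79}, for all $F,F'\in L^2(\Gamma_M\backslash G)$ we have
$$
\lim_{r\to 1}\int F(g)F'(ga_r)\,dg=\int F\,dg\int F'\,dg.
$$
We expand the square in \eqref{eq:Limit} and apply this to $F=\alpha_1^i\overline{\alpha_1^k}$ and $F'=\beta_1^j\overline{\beta_1^l}$.
This gives
$$
\iint\Big|\sum_{i,j}c_{ij}\,\alpha^i_1(g)\,\beta^j_1(g')\Big|^2dg\,dg'=0.
$$
Thus $\sum c_{ij}\,\alpha_1^i\otimes\beta_1^j=0$, and every $c_{ij}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hyperbolic}]
Let $E$ be the right hand side in the statement.
The projection $P_\Lambda$ commutes with $\gamma$ and $J$, and each $f\in C(M)$ satisfies $\gamma f=f\gamma$ and $Jf^*J^{-1}=f$.
So $P_\Lambda C(M)P_\Lambda\subset E$.

Since $J$ exchanges $\cH^+$ and $\cH^-$, the restriction map $E\to B(P_\Lambda\cH^+)$ is injective.
We apply Proposition \ref{prop:Independent} to an orthonormal basis of $P_\Lambda\cH^+$ consisting of eigenvectors of $D^2$.
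It says that no non-zero functional on $B(P_\Lambda\cH^+)$ annihilates the image of $P_\Lambda C(M)P_\Lambda$.
So this image is all of $B(P_\Lambda\cH^+)$, and $P_\Lambda C(M)P_\Lambda=E$.

Finally, $P_\Lambda D^2$ lies in $E$ and commutes with $D$.
It is not a scalar when $|D|$ has two distinct eigenvalues in $[0,\Lambda]$.
\end{proof}

We use the following theorem of Sunada (see also \cite[Chapters 11 and 12]{Bus92}).

\begin{thm}[\cite{Sun85}]
\label{thm:Sunada}
There is a finite Galois covering $\widetilde\Sigma\to\Sigma_0$ of closed oriented hyperbolic surfaces whose deck group $F$ has subgroups $F_1,F_2$ with the following properties.
Every conjugacy class of $F$ meets $F_1$ and $F_2$ in the same number of elements, and the surfaces $\Sigma_i=\widetilde\Sigma/F_i$ are not isometric.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:Inaudible}]
In Theorem \ref{thm:Sunada}, choose a spin structure on $\Sigma_0$ and pull it back to the covers.
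Then $F$ acts on each eigenspace of the Dirac operator of $\widetilde\Sigma$, and the corresponding eigenspace on $\Sigma_i$ is the space of $F_i$-fixed vectors.
Its dimension is the average of the character over $F_i$, which does not depend on $i$.
So $D_1$ and $D_2$ have the same eigenvalues and multiplicities.

We build $U$ one eigenspace at a time.
For $\lambda>0$, the operator $J$ makes the $\lambda$-eigenspaces into quaternionic Hilbert spaces of the same dimension.
So there is a unitary $U_\lambda$ between them which intertwines $J$.
Then $U_{-\lambda}=\gamma U_\lambda\gamma$ also intertwines $J$.
On the kernels, $J$ exchanges the two chiralities.
We choose any unitary between the positive parts, and extend it to a unitary $U_0$ intertwining $J$.

Now $U=\bigoplus_\lambda U_\lambda$ intertwines $D$, $\gamma$, and $J$.
By Theorem \ref{thm:Hyperbolic}, it intertwines all truncations.
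This settles $d=2$.

For $d>2$, let $M_i=\Sigma_i\times\bbT^{d-2}$ for a fixed flat spin torus.
The Dirac operator is $D_i\otimes1+\gamma\otimes D_\bbT$, with square $D_i^2\otimes 1+1\otimes D_\bbT^2$.
So its spectral projection for $[-\Lambda,\Lambda]$ lies under $P_\Lambda\otimes 1$, and the truncation of $M_i$ is the compression of $P_\Lambda C(\Sigma_i)P_\Lambda\otimes C(\bbT^{d-2})$ by that projection.
Hence $U\otimes1$ intertwines the Dirac operators and the truncations.
An isometry $M_1\to M_2$ would preserve the $(-1)$-eigendistribution of the Ricci tensor, whose leaves are copies of $\Sigma_i$.
So $M_1$ and $M_2$ are not isometric.

For the last statement, such a rule would produce the same spaces for $M_1$ and $M_2$.
This would force $\dist_q(C(M_1),C(M_2))=0$.
By \cite[\S7]{Rie04}, there would then be an affine isometry between the state spaces.
Its restriction to the extreme points would be an isometry $M_1\to M_2$.
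\end{proof}

\begin{rem}
The choice of symmetric spectral windows is not essential.
Any finite rank spectral projection $P$ lies under some $P_\Lambda$, so $PC(M)P$ is a compression of $P_\Lambda C(M)P_\Lambda$.
Thus $U$ also intertwines these truncations, and in Theorems \ref{thm:Hyperbolic} and \ref{thm:Generic} they contain $PD^2$.
\end{rem}

\subsection{Generic metrics}

Let $(M,g)$ be a closed spin manifold of dimension $d\geq2$, and let $\omega\in C^\infty(M,\bbR)$.
By conformal covariance \cite[\S1.3]{Gin09}, the Dirac operator of $e^{2\omega}g$ is equivalent to $e^{-\omega/2}De^{-\omega/2}$ via a unitary which commutes with $C(M)$.
We write $P^\omega_\Lambda$ for the spectral projection of this operator for $[-\Lambda,\Lambda]$.

\begin{prop}
\label{prop:Variation}
Suppose that $\pm\Lambda$ are not eigenvalues of $D$, and that $\dim P^\omega_\Lambda C(M)P^\omega_\Lambda$ is constant for $\omega$ near $0$.
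If $(c_{ij})$ is a relation, then so is $\big((\lambda_i^2+\lambda_j^2)c_{ij}\big)$.
\end{prop}
\begin{proof}
Fix a real $\phi\in C^\infty(M)$ with gradient $X$, and set $h=\Delta\phi$.
Let $D_t=e^{-th/2}De^{-th/2}$, $P(t)=P^{th}_\Lambda$, and $P=P(0)$.
The family $D_t$ is analytic in $t$ with fixed domain, so $P(t)$ is analytic near $t=0$.
A dot denotes the derivative at $t=0$.

\emph{Step 1: the relation persists to first order.}
Define $\Phi_t:C(M)\to B(P\cH)$ by $\Phi_t(f)=PP(t)fP(t)P$.
For small $t$, the map $P(t):P\cH\to P(t)\cH$ is an isomorphism, so the rank of $\Phi_t$ is constant.

We claim that $\dot\Phi(f)$ lies in the range of $\Phi_0$ whenever $\Phi_0(f)=0$.
Choose $f_1,\dots,f_m$ whose images form a basis of that range.
If the claim failed, then $\Phi_t(f_1),\dots,\Phi_t(f_m),t^{-1}\Phi_t(f)$ would be linearly independent for small $t\neq 0$, and the rank would jump.

Now put
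$$
\cK\phi=\sum_{i,j}c_{ij}\left[(\dot P\psi_i,\psi_j)+(\psi_i,\dot P\psi_j)\right].
$$
By the claim and Fact \ref{fact:Duality}, whenever $PfP=0$ we have
$$
\int_Mf\,\cK\phi=\sum_{i,j} c_{ij}\langle\psi_i,\dot\Phi(f)\psi_j\rangle=0.
$$
Hence $\cK\phi$ lies in the span of the functions $(\psi_i,\psi_j)$.
This is a finite dimensional space of smooth functions which does not depend on $\phi$.

\emph{Step 2: a formula for $\dot P$.}
Let $\psi\in P\cH$ satisfy $D\psi=\lambda\psi$.
Let $G_\lambda$ be the inverse of $D-\lambda$ on $(1-P)\cH$, extended by zero.
It is a parametrix for $D-\lambda$, so it is a classical pseudodifferential operator of order $-1$.
Its principal symbol is Clifford multiplication by $i\xi/|\xi|^2$.

We have $P\dot PP=0$ and $\dot D\psi=-\frac12(D+\lambda)(h\psi)$.
Differentiating $D_tP(t)\psi=P(t)D_t\psi$ gives $(D-\lambda)\dot P\psi=-(1-P)\dot D\psi$, and so
$$
\dot P\psi=\tfrac12(1-P)(h\psi)+\lambda G_\lambda(h\psi).
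$$
By \eqref{eq:Leibniz}, $h\psi=(D-\lambda)(X\cdot\psi)+2\lambda X\cdot\psi+2\nabla_X\psi$.
Substituting this in the second term,
\begin{equation}
\label{eq:Pdot}
\dot P\psi=(1-P)\left(\tfrac12(\Delta\phi)\psi+\lambda X\cdot\psi\right)+2\lambda G_\lambda\left(\lambda X\cdot\psi+\nabla_X\psi\right).
\end{equation}
As an operator in $\phi$, the last term is pseudodifferential of order $0$.
Its principal symbol at a unit covector $\xi$ is
$$
s_\psi(\xi)=2\lambda\left(\lambda\psi-\xi\cdot\nabla_\xi\psi\right).
$$
Note that $s_\psi(-\xi)=s_\psi(\xi)$.
Summing over an orthonormal basis $e_1,\dots,e_d$ gives
\begin{equation}
\label{eq:SymbolSum}
\sum_{k=1}^d s_\psi(e_k)=2\lambda(d\lambda\psi-D\psi)=2(d-1)\lambda^2\psi.
\end{equation}

\emph{Step 3: the symbol of $\cK$.}
Extend $\cK$ complex linearly.
By \eqref{eq:Pdot} it is a pseudodifferential operator, and by Step 1 it is smoothing.
We insert \eqref{eq:Pdot} into the definition of $\cK$ and drop the smoothing operator $P$.

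The terms containing $\Delta\phi$ add up to $(\Delta\phi)\sum c_{ij}(\psi_i,\psi_j)=0$.
The terms $\lambda X\cdot\psi$ contribute $Y\phi$ for a complex vector field $Y$.
What remains is an operator $R$ of order $0$.
Since $s_\psi$ is even in $\xi$, the principal symbol of $R$ is
$$
\sum_{i,j}c_{ij}\left[(s_{\psi_i}(\xi),\psi_j)+(\psi_i,s_{\psi_j}(\xi))\right].
$$

Since $Y+R$ is smoothing, its symbol of order $1$ vanishes, so $Y=0$.
Then $R$ is smoothing, and its principal symbol vanishes too.
Summing this symbol over $\xi=e_1,\dots,e_d$ and using \eqref{eq:SymbolSum},
$$
2(d-1)\sum_{i,j}(\lambda_i^2+\lambda_j^2)\,c_{ij}\,(\psi_i,\psi_j)=0.
$$
As $d\geq 2$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Generic}]
Fix a rational $\Lambda>0$.
The set of $\omega$ for which $\pm\Lambda$ are not eigenvalues is open.
It is dense, because adding a constant to $\omega$ rescales the spectrum.
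On this set $P^\omega_\Lambda$ is norm continuous, so $\dim P^\omega_\Lambda C(M)P^\omega_\Lambda$ is lower semicontinuous and locally bounded.
An integer valued function with these properties is constant near each local maximum.
It is therefore locally constant on a dense open set $\cO_\Lambda$.
By Baire's theorem, $\bigcap_\Lambda\cO_\Lambda$ is a dense $G_\delta$.

Let $\omega$ lie in this intersection, and replace $g$ by $e^{2\omega}g$.
Since the spectrum is discrete, it suffices to treat rational $\Lambda>0$.
Let $(c_{ij})$ be a relation.
By Proposition \ref{prop:Variation}, $\big((\lambda_i^2+\lambda_j^2)^kc_{ij}\big)$ is a relation for every $k\geq0$.
Integrating it over $M$ gives $\sum_i\lambda_i^{2k}c_{ii}=0$.
By Fact \ref{fact:Duality}, $P_\Lambda D^{2k}\in P_\Lambda C(M)P_\Lambda$.
For large $\Lambda$, the operator $P_\Lambda D^2$ is not a scalar, and it commutes with $D$.
\end{proof}

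%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truncations which converge}

\subsection{Adjusting the symbols}

On a flat torus, every function of frequency greater than $2\Lambda$ compresses to zero.
On other manifolds, such functions may have small but non-zero compressions, and they enlarge the operator system.
We show that below this frequency, the compression controls the symbol.
The proof is a weak limit argument of the kind introduced by Beurling in sampling theory.

\begin{prop}
\label{prop:Band}
Let $M$ be a closed spin manifold, and let $0<\theta<2$.
There is a $C>0$ such that for all $\Lambda\geq C$ and all real $f\in C(M)_{\leq\theta\Lambda}$,
$$
\|df\|_\infty\leq C\,\|[D,P_\Lambda fP_\Lambda]\|.
$$
\end{prop}
\begin{proof}
Suppose not.
Then there are $\Lambda_n\to\infty$, real $f_n\in C(M)_{\leq\theta\Lambda_n}$, and $p_n\in M$ with
$$
f_n(p_n)=0,
\qquad
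|df_n(p_n)|=\|df_n\|_\infty=1,
\qquad
\|P_{\Lambda_n}[D,f_n]P_{\Lambda_n}\|\to0.
$$
Put $h_n=1/\Lambda_n$.
In normal coordinates at $p_n$, set $F_n(x)=h_n^{-1}f_n(h_nx)$.

Choose $\theta<\theta'<2$ and $\chi\in C_c^\infty(-1,\theta'^2)$ with $\chi=1$ on $[0,\theta^2]$.
By \cite[Theorem 14.9]{Zwo12}, $\chi(h^2\Delta)$ is a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $\chi(|\xi|^2)$.
So its kernel $\kappa_h$ satisfies
$$
|\nabla_x^j\kappa_h(x,y)|\leq C_{j,m}\,h^{-d-j}(1+\dist(x,y)/h)^{-m}
\qquad\text{for all } j,m\geq0.
$$
Moreover, in normal coordinates, $h^d\kappa_h(hx,hy)$ converges to the kernel of $\chi(\Delta_{\bbR^d})$, uniformly in the base point.

We have $f_n=\chi(h_n^2\Delta)f_n$ and $|f_n|\leq\dist(\cdot,p_n)$.
So the $F_n$ are bounded in $C^2$ on compact sets.
After passing to a subsequence, they converge locally in $C^1$ to a function $F$ on $\bbR^d$ with $|dF|\leq1$ and $|dF(0)|=1$.
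By dominated convergence, $F=\chi(\Delta_{\bbR^d})F$.
Hence the Fourier transform of $F$ is supported in $\{|\xi|<\theta'\}$.

Next, let $\eta$ be a Schwartz spinor on $\bbR^d$ whose Fourier transform is supported in $\{|\xi|\leq s\}$ for some $s<1$.
Using a radially parallel frame and a fixed cutoff $\zeta$ which equals $1$ near $0$, we define the spinor
$$
\eta_n(x)=h_n^{-d/2}\zeta(x)\,\eta(x/h_n)
$$
on $M$.
In the variable $x/h_n$, the coefficients of $h_nD$ are bounded with all their derivatives, and they converge locally with all their derivatives to those of $D_{\bbR^d}$.
So for every $m$,
$$
\limsup_n\|(1-P_{\Lambda_n})\eta_n\|\leq\lim_n\|(h_nD)^m\eta_n\|=\|D_{\bbR^d}^m\eta\|\leq s^m\|\eta\|.
$$
Thus $\|(1-P_{\Lambda_n})\eta_n\|\to0$.
If $\eta'$ is another such spinor, then since $\|[D,f_n]\|=1$,
$$
\int_{\bbR^d}(\eta',\nabla F\cdot\eta)
=\lim_n\langle\eta_n',[D,f_n]\eta_n\rangle
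=\lim_n\langle\eta_n',P_{\Lambda_n}[D,f_n]P_{\Lambda_n}\eta_n\rangle=0.
$$

Let $b$ be a Schwartz function with $b(0)=1$ and compactly supported Fourier transform.
For small $\varepsilon>0$ and all $|\xi|<\theta'$, we may take $\eta$ and $\eta'$ to be constant spinors multiplied by $e^{-i\xi x/2}b(\varepsilon x)$ and $e^{i\xi x/2}b(\varepsilon x)$.
Since the Clifford matrices are linearly independent, the Fourier transform of $|b(\varepsilon x)|^2\nabla F$ vanishes on $\{|\xi|<\theta'\}$.
Letting $\varepsilon\to0$, the same holds for $\nabla F$.
Hence $\nabla F=0$, which contradicts $|dF(0)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Convergence}(1)]
We apply Lemma \ref{lem:Criterion} with $P_n=P_{\Lambda_n}$ and with $V_n$ the real part of $C(M)_{\leq K_n}$.
A $1$-Lipschitz function is a uniform limit of smooth functions with Lipschitz constant less than $1$, and the eigenfunction expansion of a smooth function converges in $C^1$.
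This gives condition (1).

For condition (2), let $T_n=P_nf_nP_n\in\cB_n$ with $f_n\in V_n$.
We may assume $\int f_n=0$.
By Proposition \ref{prop:Band}, the $f_n$ are uniformly Lipschitz for large $n$.
So every subsequence has a further subsequence which converges uniformly to some $f$.
Along it, $\|T_n-P_nfP_n\|\to0$, and $f\in\cB$ by Fact \ref{fact:LSC}.
\end{proof}

\begin{rem}
Flat tori show that Proposition \ref{prop:Band} fails for $\theta>2$.
We do not know whether the constant $2$ is also optimal in Theorem \ref{thm:Convergence}(1).
\end{rem}

\subsection{Round spheres}

On spheres, Killing spinors reduce the problem to a scalar one.
We treat the scalar problem by averaging over a transitive group, as in \cite{Rie23,GEvS}.

\begin{proof}[Proof of Theorem \ref{thm:Convergence}(2)]
We use the following facts from \cite{Bar96}.
The eigenvalues of $D$ on the unit sphere $S^d$ are $\pm\lambda_n$, where $\lambda_n=d/2+n$ and $n\geq0$.
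For each $\nu=\pm\frac12$, the spinor bundle has a global orthonormal frame of spinors satisfying $\nabla_X\kappa=\nu X\cdot\kappa$.
In this frame,
$$
(D+\nu)^2=\left(\Delta+\tfrac14(d-1)^2\right)\otimes1.
$$

Let $P_n=P_{\lambda_n}$, and let $\Pi_n$ be the projection onto the spherical harmonics of degree at most $n$.
In the frame for $\nu=\pm\frac12$, the projection $\Pi_n\otimes1$ is obtained from $P_n$ by removing the eigenspace for $\pm\lambda_n$.

We apply Lemma \ref{lem:Criterion} with $V_n=V$, so that condition (1) is trivial.
Let $T_n=P_nf_nP_n\in\cB_n$.
We may take $f_n$ to be real and smooth with $\int f_n=0$.

In the frame for $\nu=\frac12$, the matrix entries of $[D,f]$ are $(\kappa',\nabla f\cdot\kappa)=X_{\kappa',\kappa}f$ for complex vector fields $X_{\kappa',\kappa}$.
These are Killing fields.
Indeed, the covariant derivative in the direction $Z$ of the $1$-form $Y\mapsto(\kappa',Y\cdot\kappa)$ is $\nu(\kappa',(Y\cdot Z-Z\cdot Y)\cdot\kappa)$, which is skew in $Y$ and $Z$.
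Their span is invariant under conjugation and rotations, and it spans every complexified tangent space.
So it is the complexification of an ideal $\mathfrak{k}\subset\mathfrak{so}(d+1)$, whose compact connected group $\mathsf K$ acts transitively on $S^d$.

Compressing $[D,T_n]$ by $\Pi_n\otimes1$ gives $\|\Pi_n(Xf_n)\Pi_n\|\leq C|X|$ for all $X\in\mathfrak k$, with $C$ independent of $n$.
Since $\Pi_n$ commutes with $\mathsf K$,
\begin{equation}
\label{eq:GroupLipschitz}
\|\Pi_n(k\cdot f_n-f_n)\Pi_n\|\leq C\dist(k,1)\qquad\text{for all } k\in\mathsf K.
\end{equation}
Averaging over $\mathsf K$ shows that $\|\Pi_nf_n\Pi_n\|$ is bounded.

By the Peter-Weyl theorem, there are probability densities $\phi_m$ on $\mathsf K$, each a finite sum of matrix coefficients, with $C\int\phi_m(k)\dist(k,1)\,dk\leq1/m$.
By \eqref{eq:GroupLipschitz},
$$
\|\Pi_n(\phi_m*f_n-f_n)\Pi_n\|\leq1/m.
$$
By transitivity, for fixed $m$ the functions $\phi_m*f_n$ lie in one finite dimensional space.
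On this space, the seminorms $\|\Pi_n(\cdot)\Pi_n\|$ increase to the sup norm.
So the sequence $(\phi_m*f_n)_n$ is bounded.

Given any subsequence, we may therefore pass to a further one along which $\phi_m*f_n\to F_m$ uniformly for every $m$.
Then
$$
\|F_m-F_{m'}\|_\infty=\lim_n\|\Pi_n(F_m-F_{m'})\Pi_n\|\leq 1/m+1/m'.
$$
Hence $F_m$ converges uniformly to some $f$, and $\|\Pi_n(f_n-f)\Pi_n\|\to0$.
By Fact \ref{fact:LSC}, $f\in\cB$.

Finally, write $R_n=P_n(f_n-f)P_n$ as a $3\times3$ block matrix for the spectral sets $\{-\lambda_n\}$, $(-\lambda_n,\lambda_n)$, and $\{\lambda_n\}$.
Using both frames, every block except the two off-diagonal corners has norm at most $\|\Pi_n(f_n-f)\Pi_n\|$.
Each of these corners has norm at most $\|[D,R_n]\|/(2\lambda_n)\leq1/\lambda_n$.
So $\|R_n\|\to0$, which gives condition (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to free graph algebras}

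\subsection{Free loop algebras}

We recall the setting of \cite{AHP22}.
Let $\Gamma$ be a connected, locally finite graph with base point $v_0$ and vertex weights $\mu(v)\geq\mu(v_0)=1$.
The loops based at $v_0$ form an orthonormal basis of a Hilbert space $\cH_0$, and the number operator $N$ multiplies each loop by its length.
The Wick word of a based loop $\sigma$ is the operator
$$
Y_\sigma=\sum_{\sigma=\rho\tau}\mu(t(\rho))^{-1/2}\,\ell(\rho)\ell(\tau\op)^*.
$$
Here $t(\rho)$ is the endpoint of $\rho$, and $\tau\op$ is the reverse of $\tau$.
The operator $\ell(\rho)\ell(\tau\op)^*$ replaces the initial segment $\tau\op$ of a loop by $\rho$, and it annihilates loops which do not begin with $\tau\op$.

Let $A_K$ be the span of the $Y_\sigma$ with $|\sigma|\leq K$, let $A=\bigcup_KA_K$, and let $\cS_0$ be the norm closure of $A$.
By \cite[Theorem A]{AHP22}, $L(a)=\|[N,a]\|$ is a Lip-norm on $A$.

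\subsection{Truncating the number operator}

The following lemma shows that the Lip-norm of a polynomial can almost be computed on short loops, uniformly in the graph.
Its first step is the usual norm localization for band operators.

\begin{lem}
\label{lem:Localize}
Let $K\geq 1$ and $R\geq3$ be integers, and let $n\geq2(R+1)K$.
Then for all $a\in A_K$,
$$
\|[N,P_naP_n]\|\geq(1-2/R)\,L(a).
$$
\end{lem}
\begin{proof}
The operator $T=[N,a]$ is a linear combination of the $\ell(\rho)\ell(\tau\op)^*$ with $|\rho|,|\tau|\leq K$.
For $j\in\mathbb Z$, let $Q_j$ be the spectral projection of $N$ for $[jK,(j+1)K)$, and let $W_j=Q_j+\dots+Q_{j+R-1}$.
Since $T$ is block tridiagonal for the $Q_j$,
$$
\frac1R\sum_jW_jTW_j=T-\frac1R\Big(T-\sum_jQ_jTQ_j\Big).
$$
Grouping the indices modulo $R$, the left side is an average of $R$ block diagonal operators.
Hence $\sup_j\|W_jTW_j\|\geq(1-2/R)\|T\|$.

It remains to show $\|W_jTW_j\|\leq\|P_nTP_n\|$ for every $j$.
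This is clear for $j\leq1$, since then $W_j\leq P_n$.
For $j\geq2$, write each loop in the range of $W_j$ as $\xi\pi$, where $|\pi|=(j-1)K$ and $K\leq|\xi|<(R+1)K$.
Since $T$ only alters $\xi$, the operator $W_jTW_j$ is a direct sum over the paths $\pi$.
The summand for $\pi$ depends only on the initial vertex $v$ of $\pi$.

If this summand occurs, then there is a path $\pi'$ from $v$ to $v_0$ of length less than $(R+1)K$.
The summand is unitarily equivalent to the compression of $T$ to the span of the loops $\xi\pi'$ with $K\leq|\xi|<(R+1)K$.
All of these loops have length at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FreeGraph}]
Let $\sigma$ be a based loop of length $n\geq 1$.
In the Wick word $Y_{\sigma\sigma\op}$, only the term with $|\rho|=|\tau|=n$ survives compression by $P_n$.
So $P_nY_{\sigma\sigma\op}P_n$ is the rank one projection onto $\sigma$.
This projection is not a scalar and commutes with $N$, which proves the first statement.

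For the second statement, we apply Lemma \ref{lem:Criterion} to the self-adjoint parts of $A$ and $A_{K_n}$.
Condition (1) holds because $K_n\to\infty$.
Since $K_n/n\to0$, Lemma \ref{lem:Localize} gives numbers $\varepsilon_n\to0$ such that $(1-\varepsilon_n)a\in\cB$ whenever $a\in A_{K_n}$ is self-adjoint and $P_naP_n\in\cB_n$.
As $\cB$ is bounded modulo scalars, condition (2) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\footnotesize
\begin{thebibliography}{DLM14}

\bibitem[AHP22]{AHP22}
K.~Aguilar, M.~Hartglass, and D.~Penneys.
Compact quantum metric spaces from free graph algebras.
\emph{Internat. J. Math.}, 33, 2022.

\bibitem[B\"ar96]{Bar96}
C.~B\"ar.
The Dirac operator on space forms of positive curvature.
\emph{J. Math. Soc. Japan}, 48:69--83, 1996.

\bibitem[BR99]{BR99}
J.~Bernstein and A.~Reznikov.
Analytic continuation of representations and estimates of automorphic forms.
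\emph{Ann. of Math. (2)}, 150:329--352, 1999.

\bibitem[BGS26]{BGS26}
V.~Bhatt, S.~Guin, and P.~Sharma.
Gromov-Hausdorff convergence of spectral truncations for noncommutative tori.
arXiv:2610.01132.

\bibitem[Bus92]{Bus92}
P.~Buser.
\emph{Geometry and spectra of compact Riemann surfaces}.
Birkh\"auser, 1992.

\bibitem[Con89]{Con89}
A.~Connes.
Compact metric spaces, Fredholm modules, and hyperfiniteness.
\emph{Ergodic Theory Dynam. Systems}, 9:207--220, 1989.

\bibitem[Con94]{Con94}
A.~Connes.
\emph{Noncommutative geometry}.
Academic Press, 1994.

\bibitem[CvS21]{CvS21}
A.~Connes and W.~D. van Suijlekom.
Spectral truncations in noncommutative geometry and operator systems.
\emph{Comm. Math. Phys.}, 383:2021--2067, 2021.

\bibitem[DLM14]{DLM14}
F.~D'Andrea, F.~Lizzi, and P.~Martinetti.
Spectral geometry with a cut-off: topological and metric aspects.
\emph{J. Geom. Phys.}, 82:18--45, 2014.

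\bibitem[GEvS]{GEvS}
Y.~Gaudillot-Estrada and W.~D. van Suijlekom.
Convergence of spectral truncations for compact metric groups.
arXiv:2310.14733.

\bibitem[Gin09]{Gin09}
N.~Ginoux.
\emph{The Dirac spectrum}.
Lecture Notes in Math. 1976, Springer, 2009.

\bibitem[GS21]{GS21}
L.~Glaser and A.~B. Stern.
Reconstructing manifolds from truncations of spectral triples.
\emph{J. Geom. Phys.}, 159, 2021.

\bibitem[HM79]{HM79}
R.~E. Howe and C.~C. Moore.
Asymptotic properties of unitary representations.
\emph{J. Funct. Anal.}, 32:72--96, 1979.

\bibitem[LvS24]{LvS24}
M.~Leimbach and W.~D. van Suijlekom.
Gromov-Hausdorff convergence of spectral truncations for tori.
\emph{Adv. Math.}, 439, 2024.

\bibitem[PW26]{PW26}
X.~Peng and Q.~Wang.
Quantum Gromov-Hausdorff convergence of spectral truncations for compact quantum groups with proper length functions.
arXiv:2604.27475.

\bibitem[PS10]{PS10}
Y.~Privat and M.~Sigalotti.
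The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent.
\emph{ESAIM Control Optim. Calc. Var.}, 16:794--805, 2010.

\bibitem[Rie04]{Rie04}
M.~A. Rieffel.
Gromov-Hausdorff distance for quantum metric spaces.
\emph{Mem. Amer. Math. Soc.}, 168(796):1--65, 2004.

\bibitem[Rie23]{Rie23}
M.~A. Rieffel.
Convergence of Fourier truncations for compact quantum groups and finitely generated groups.
\emph{J. Geom. Phys.}, 192, 2023.

\bibitem[Sar94]{Sar94}
P.~Sarnak.
Integrals of products of eigenfunctions.
\emph{Internat. Math. Res. Notices}, (6):251--260, 1994.

\bibitem[Sun85]{Sun85}
T.~Sunada.
Riemannian coverings and isospectral manifolds.
\emph{Ann. of Math. (2)}, 121:169--186, 1985.

\bibitem[vS21]{vS21}
W.~D. van Suijlekom.
Gromov-Hausdorff convergence of state spaces for spectral truncations.
\emph{J. Geom. Phys.}, 162, 2021.

\bibitem[Vek67]{Vek67}
I.~N. Vekua.
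\emph{New methods for solving elliptic equations}.
North-Holland, 1967.

\bibitem[Zwo12]{Zwo12}
M.~Zworski.
\emph{Semiclassical analysis}.
Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}
}
\end{document}
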